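\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[headings]{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\title{Growth Estimates in Positive Characteristic via Sums along Parallel Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30, 11B75}

\begin{document}

\begin{abstract}
Let $F$ be a field of characteristic $p$, and let $A\subset F$ satisfy $|A|\le p^{1/2}$. We prove that, up to logarithmic factors,
$$\max(|A+A|,|AA|)\gtrsim |A|^{563/431},\qquad 563/431=1.3062\ldots$$
The previous best exponent was $49/38=1.2894\ldots$. We also prove
$$|A(A-A)|\gtrsim |A|^{8/5},\qquad |A(A+A)|\gtrsim |A|^{11/7},$$
the second estimate for $|A|\le p^{21/43}$. Here the previous exponent was $32/21$, and the new bounds appear to be new over the reals as well. The only geometric input is Lewko's Szemer\'edi--Trotter theorem for arbitrary fields.
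\end{abstract}

\maketitle

\section{Introduction}

We study the sum-product problem, and two of its three-variable relatives, for a set $A$ in a field $F$ of characteristic $p$. The set has to be small compared with $p$. In characteristic zero there is no restriction on its size.

Erd\H os and Szemer\'edi \cite{ES} proved that
\begin{equation}\label{sp}
\max(|A+A|,|AA|)\gg |A|^{1+\epsilon}
\end{equation}
for sets of integers and some $\epsilon>0$. Over the reals, Elekes \cite{El} deduced $\epsilon=1/4$ from the Szemer\'edi--Trotter theorem. Solymosi obtained any $\epsilon<3/11$ in \cite{So1} and any $\epsilon<1/3$ in \cite{So2}. The latter argument depends on the ordering of the real line. So do its refinements, from Konyagin and Shkredov \cite{KS} to the range $\epsilon<34/101$ of Zhang, Wang and Zeng \cite{ZWZ}. Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} have shown that over the reals $\epsilon$ cannot be arbitrarily close to $1$.

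\medskip
In prime fields, \eqref{sp} was first proved by Bourgain, Katz and Tao \cite{BKT}. Roche-Newton, Rudnev and Shkredov \cite{RRS} reached $\epsilon=1/5$ using point-plane incidences. Aksoy Yazici, Murphy, Rudnev and Shkredov \cite{AMRS} recast these incidences as collisions of images of lines, and proved
\begin{equation}\label{amrs}
|AA|^2|A+A|^3\gg|A|^6,\qquad |A(A\pm A)|\gg|A|^{3/2}.
\end{equation}
Mohammadi and Stevens \cite{MS} later obtained any $\epsilon<1/4$.

Recently Lewko \cite{Le} proved the Szemer\'edi--Trotter theorem over arbitrary fields; Miao and Xie \cite{MX} found the prime field case independently. Lewko deduced the sum-product exponent $49/38-o(1)$ for $|A|\le p^{1/3}$, and $52/41-o(1)$ for $|A|\le p^{41/71}$. Zhi \cite{Zh} deduced the exponent $32/21-o(1)$ for $A(A\pm A)$ when $|A|\le p^{1/2}$, matching Bloom's bound \cite{Bl} for $A(A+A)$ over the reals. For real sets, Murphy, Roche-Newton and Shkredov \cite{MRS2} have the exponent $3/2+1/34-o(1)$ for $A(A-A)$.

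\medskip
We improve both estimates in \eqref{amrs} beyond all of these positive characteristic results. The geometric set-up goes back to \cite{So1}; see also \cite{KR,MRSS}. Let $\lambda$ be a popular ratio and $V=A\cap\lambda^{-1}A$. If a line of slope $\lambda$ meets $A\times A$ in points with abscissae $U$, then it contains at least $|U+V|$ points of $(A+A)\times(A+A)$. If the sets $U$ are small, there are many such lines. If the sets $U+V$ are much larger than $V$, the lines are rich. In either case the incidence theorem forces $A+A$ to be large.

Our contribution to the sum-product problem is the treatment of the remaining case. There both $V$ and $A$ have many popular differences. This is incompatible with their multiplicative structure, and $V$ has more of that structure than $A$ does. The idea of playing the additive structure of $V$ against its product set with $A$ is due to Konyagin and Shkredov \cite{KS}, who used it together with the ordering of the reals. Other borrowed ideas are credited where they are used.

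\subsection{Notation}
Throughout, $F_*=F\setminus\{0\}$, and $p=\infty$ in characteristic zero. We write $N=|A|$ and always assume $N\le p^{1/2}$. In the proofs we may also assume that $0\notin A$ and that $N$ exceeds an absolute constant. The symbols $\ll,\gg$ hide absolute constants, and $\lesssim,\gtrsim$ also hide absolute powers of $\log N$. We write $r\sim\Delta$ for $\Delta\le r<2\Delta$. Norms $\|\cdot\|_q$ are taken with respect to counting measure.

In an abelian group, $r_{X\pm Y}(s)$ is the number of representations of $s$ as $x\pm y$ with $x\in X$, $y\in Y$. We put $\E_3(X,Y)=\sum_s r_{X-Y}(s)^3$. For finitely supported $f,g\ge0$ let
$$\E(f,g)=\sum_{x_1-y_1=x_2-y_2}f(x_1)f(x_2)g(y_1)g(y_2).$$
Sets are identified with their indicator functions, and $\E(f)=\E(f,f)$, $\E_3(X)=\E_3(X,X)$. If $f,g$ are supported on $X,Y$, the Cauchy--Schwarz inequality gives, for either sign,
\begin{equation}\label{cs}
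\frac{\|f\|_1^2\|g\|_1^2}{|X\pm Y|}\le \E(f,g)\le \E(f)^{1/2}\E(g)^{1/2}.
\end{equation}
Superscripts $+$ and $\times$ indicate whether the group is $F$ or $F_*$. A line in $F^2$ is \emph{slanted} if its slope lies in $F_*$.

\section{Statement of Results}

\subsection{Sum-product results}

\begin{theorem}\label{T1}
Let $A\subset F$ with $2\le|A|\le p^{1/2}$. Then
$$\max(|A+A|,|AA|)\gtrsim|A|^{1+132/431}.$$
The same holds with $A-A$ in place of $A+A$, with $A/A$ in place of $AA$, or with both changes.
\end{theorem}

\subsection{The image sets $A(A\pm A)$}

\begin{theorem}\label{T2}
Let $A\subset F$ with $2\le |A|\le p^{1/2}$. Then
\begin{enumerate}
\item[(a)] $|A(A-A)|\gtrsim|A|^{8/5}$;
\item[(b)] $|A(A+A)|\gtrsim\min\big(|A|^{11/7},\,(p|A|^{10})^{3/23}\big)$.
\end{enumerate}
\end{theorem}

The minimum in (b) equals $|A|^{11/7}$ when $|A|\le p^{21/43}$, and in characteristic zero. It is at least $|A|^{36/23}$ in the whole range.

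\subsection{Additional Remarks}

\subsubsection{What is not proved}
The natural goal in positive characteristic is Solymosi's exponent $4/3$, and Theorem \ref{T1} falls short of it. The loss can be located exactly. Theorem \ref{coll} below bounds $|A+A|$ from below in terms of a sum $\cC$ over slopes $\lambda$ and differences $d$. If the terms with $d=0$ dominate $\cC$, our proof gives the exponent $4/3$. We have not been able to bound the terms with $d\ne0$ that well. We do not claim that any of our exponents is sharp.

\subsubsection{The range of cardinalities}
The hypothesis $N\le p^{1/2}$ makes the characteristic term of the incidence theorem harmless for sets of at most $N^2$ points. We have not tried to relax it. For sets substantially larger than $p^{1/2}$, the estimates of \cite{Le} are not superseded.

\section{Lemmata}

The only result we use without proof is the following.

\begin{theorem}[Lewko {\cite[Theorem 1]{Le}}]\label{ST}
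Any $m$ points and $n$ distinct lines in $F^2$ form at most
$$3(mn)^{2/3}+m+n+2mn/p$$
incidences.
\end{theorem}

\begin{lemma}\label{rich}
Let $P=B_1\times B_2\subset F^2$ and $w\ge2$. Suppose that $|P|\le p$ or $w\ge8|P|/p$. Then for every $j\ge w$, the number of slanted lines containing at least $j$ points of $P$ is $O(|P|^2/j^3)$. Consequently
$$\sum_{\ell\ \mathrm{slanted},\ |\ell\cap P|\ge w}|\ell\cap P|^3\ll|P|^2\log(2|P|).$$
\end{lemma}

\begin{proof}
For $j<8$, count pairs of points. Otherwise $j\ge8\max(1,|P|/p)$, so the two terms of Theorem \ref{ST} that are linear in $n$ can be absorbed. This leaves $O(|P|^2/j^3+|P|/j)$ lines. A slanted line contains at most $|P|^{1/2}$ points of $P$, so the first term dominates. Now sum over dyadic $j$.
\end{proof}

\subsection{Control}
For a finite subset $X$ of an abelian group, put
$$\sigma(X)=\sup_{B,C}\ (|B||C|)^{-2/3}\sum_{x\in X}r_{C-B}(x),$$
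the supremum being over finite nonempty sets. This is a weak-type version of the parameter studied in \cite{Sha,Bl}. It is monotone, subadditive under unions, and satisfies $\sigma(-X)=\sigma(X)$.

Taking $C$ to be the $j$ most popular sums shows that the $j$th largest value of $r_{X+B}$ is at most $\sigma(X)|B|^{2/3}j^{-1/3}$. Hence, for $|X|\le N$ and $|B|\le N^2$,
\begin{equation}\label{ctl}
\|r_{X\pm B}\|_3\lesssim\sigma(X)|B|^{2/3}.
\end{equation}

The next lemma is a form of Shakan's decomposition \cite{Sha}. Positive characteristic versions appear in \cite{Le,Zh}.

\begin{lemma}\label{dec}
Suppose that $\sigma^+(X)\ge\alpha>0$ for all $X\subseteq A$ with $|X|\ge N/2$. Then some $Y\subseteq A$ with $|Y|\ge N/2$ has $\sigma^\times(Y)\lesssim N/\alpha$. The same holds with $+$ and $\times$ interchanged.
\end{lemma}

\begin{proof}
Let $B,C\subset F$ and $B',C'\subset F_*$, and put $\Theta=|B||C||B'||C'|$. We claim that
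\begin{equation}\label{two}
\sum_{x\in A}r_{C-B}(x)\,r_{C'/B'}(x)\ll\Theta^{2/3}.
\end{equation}
The sum is at most $N\Theta^{1/2}$, which suffices if $\Theta\ge N^6$. So let $\Theta<N^6\le p^3$. The sum counts certain incidences between the $m=|C||C'|$ points of $C\times C'$ and the $n=|B||B'|$ lines $y=b'(x-b)$. If $m\le n^2$ and $n\le m^2$, Theorem \ref{ST} gives \eqref{two}. If $m>n^2$, the sum is at most $n\min(|C|,|C'|)\le nm^{1/2}\le(mn)^{2/3}$. If $n>m^2$, it is likewise at most $m\min(|B|,|B'|)\le(mn)^{2/3}$.

Now let $X\subseteq A$ with $|X|\ge N/2$. Choose $B,C$ so that $h=(|B||C|)^{-2/3}r_{C-B}$ has sum at least $\alpha/2$ over $X$. Ordering the values of $h$, we find a nonempty $X'\subseteq X$ on which $h\gg\alpha/(|X'|\log N)$. By \eqref{two},
$$\sigma^\times(X')\ll|X'|(\log N)/\alpha.$$
Remove such sets from $A$ one after another, until their union $Y$ has at least $N/2$ elements, and use subadditivity. The interchanged statement follows from \eqref{two} in the same way.
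\end{proof}

\subsection{Fibres of a set with small doubling}
The following lemma rests on the Katz--Koester inclusion \cite{KK}, used as in Schoen--Shkredov \cite{SS} and Rudnev--Stevens \cite{RS}. Part (c) is known \cite{RS,Bl}. Part (b) says that the fibres $V_\lambda$ behave as though they had a sumset of size $M$.

\begin{lemma}\label{fib}
Let $Y$ be a subset of an abelian group with $N/2\le|Y|\le N$. Suppose that $|Y+Y|\le KN$ or $|Y-Y|\le KN$, and write $\sigma=\sigma(Y)$. Then there are an $n$-element set $\Lambda$, an integer $\tau$, and sets $V_\lambda\subseteq Y\cap(Y-\lambda)$ with $|V_\lambda|\sim\tau$ for $\lambda\in\Lambda$, such that the following hold.
\begin{enumerate}
\item[(a)] $n\tau\le N^2$ and $n\tau^2\gtrsim N^3/K$.
\item[(b)] Every $f\ge0$ supported on one of the sets $V_\lambda$ satisfies $\E(f)\ge\|f\|_1^4/M$, where
$$M\lesssim K^{10/3}\sigma^3N^{-11/3}n^{2/3}\tau^2.$$
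\item[(c)] $\sigma^3\gtrsim N^2K^{-19/11}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the subsets of $Y$ of size $\lceil|Y|/2\rceil$, let $Z_0$ have the least energy. Take $Z=Z_0$ or $Z=-Z_0$, so that $S=Y+Z$ has at most $KN$ elements. Put
$$T=\Big\{s:\ r_{Y+Z}(s)\ge\frac{|Y||Z|}{4KN}\Big\},\qquad X=\{y\in Y:\ |(y+Z)\cap T|\ge|Z|/2\}.$$
At most $|Y||Z|/4$ pairs in $Y\times Z$ have their sum outside $T$, so $|X|\ge|Y|/2$. Hence $\E(Z)\le\E(X)$. Also $\E(X)\gg N^3/K$, by \eqref{cs}.

By dyadic pigeonholing there are $\tau$ and a set $\Lambda_0$, on which $r_{X-X}\sim\tau$, with $|\Lambda_0|\tau^2\gtrsim\E(X)$. Let $V_\lambda=X\cap(X-\lambda)$ and $T_\lambda=T\cap(S-\lambda)$. The definition of $T$ and H\"older's inequality give
$$\sum_{\lambda\in\Lambda_0}|T_\lambda|\ll\frac KN\,\big|\{(y,z,\lambda)\in Y\times Z\times\Lambda_0:\ y+z+\lambda\in S\}\big|\le\frac KN\,\|r_{Y+\Lambda_0}\|_{3/2}\,\|r_{S-Z}\|_3.$$
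By $\|r\|_{3/2}\le\|r\|_1^{1/2}\|r\|_3^{1/2}$ and \eqref{ctl}, this is $\lesssim K^{5/3}N^{1/6}\sigma^{3/2}|\Lambda_0|^{5/6}$. So there is $\Lambda\subseteq\Lambda_0$, of size $n\ge|\Lambda_0|/2$, such that for all $\lambda\in\Lambda$
$$|T_\lambda|\lesssim m:=K^{5/3}N^{1/6}\sigma^{3/2}n^{-1/6}.$$
Statement (a) holds for this $\Lambda$.

If $v\in V_\lambda$, $z\in Z$ and $v+z\in T$, then $v+z\in T_\lambda$. So for $f\ge0$ supported on $V_\lambda$, the convolution $f*1_Z$ has mass at least $\|f\|_1|Z|/2$ on $T_\lambda$. By Cauchy--Schwarz,
\begin{equation}\label{fz}
\E(f,Z)\gtrsim\|f\|_1^2N^2/m.
\end{equation}
On the other hand, $\E(f,Z)^2\le\E(f)\E(Z)\lesssim\E(f)\,n\tau^2$. This proves (b), with $M\lesssim m^2n\tau^2/N^4$.

For (c), note that $\sum_\lambda r_{V_\lambda-V_\lambda}(d)\le r_{X-X}(d)^2$ for every $d$. Hence, by \eqref{fz} and \eqref{ctl},
$$n\tau^2N^2/m\lesssim\sum_{\lambda\in\Lambda}\E(V_\lambda,Z)\le\E_3(Y)\lesssim\sigma^3N^2.$$
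That is, $n^{7/6}\tau^2\lesssim\sigma^{9/2}K^{5/3}N^{1/6}$. We also have $n\tau^3\le\E_3(Y)\lesssim\sigma^3N^2$. Multiplying the first bound by the cube root of the second gives
$$(N^3/K)^{3/2}\lesssim(n\tau^2)^{3/2}\lesssim\sigma^{11/2}K^{5/3}N^{5/6},$$
which is (c).
\end{proof}

\subsection{Popular differences}
Next we bound the number of popular differences of a multiplicatively structured set. The argument is a variant of the collinear triple counts in \cite{MRSS} and in Xue \cite{Xu}.

\begin{lemma}\label{pop}
Let $X\subseteq A$. Let $B_1,B_2\subset F$ be nonempty, with $J=|B_1||B_2|\le|X|^2$ and $r_{X-X}\ge\Delta_i>0$ on $B_i$. For $x\in X$ put $f_i(x)=|\{b\in B_i:x+b\in X\}|$. If $\E^\times(f_1,f_2)\ge\|f_1\|_1^2\|f_2\|_1^2/M$, then
$$(\Delta_1\Delta_2)^3\lesssim|X|^4\big(M^{3/2}J^{-1/2}+M^2J^{-1}\big).$$
\end{lemma}

\begin{proof}
By \eqref{cs} the hypothesis always holds with $M=|X|^2$, so assume $M\le|X|^2$. Let $\phi(\lambda)=\sum_xf_1(x)f_2(\lambda x)$ and $I=\|f_1\|_1\|f_2\|_1\ge J\Delta_1\Delta_2$. Then $\sum\phi=I$ and $\sum\phi^2\ge I^2/M$. The values below $I/(2M)$ contribute at most $I^2/(2M)$ to the second sum. So there are $n$ slopes on which $\phi\sim\phi_0$, with
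\begin{equation}\label{lev}
\phi_0\gg I/M,\qquad n\phi_0^2\gtrsim I^2/M.
\end{equation}

For a line $\ell$ with one of these slopes, let $\mu_\ell=|\ell\cap(B_1\times B_2)|$ and $w_\ell=|\ell\cap(X\times X)|$. The number $\phi(\lambda)$ counts pairs consisting of a point of $B_1\times B_2$ and a point of $X\times X$ that differ by $(x,\lambda x)$ for some $x\in X$. Hence $n\phi_0\le\sum_\ell\mu_\ell w_\ell$.

Both point sets have at most $p$ points, so Lemma \ref{rich} applies to them. As $\sum_\ell\mu_\ell=nJ$, it gives
$$\sum_\ell\mu_\ell^{3/2}\le nJ+(nJ)^{3/4}\Big(\sum_{\mu_\ell\ge2}\mu_\ell^3\Big)^{1/4}\lesssim nJ+n^{3/4}J^{5/4}.$$
Lines with $w_\ell=1$ contribute at most $nJ$ to $\sum_\ell\mu_\ell w_\ell$. For the others we use H\"older's inequality and $\sum_{w_\ell\ge2}w_\ell^3\lesssim|X|^4$. Thus
$$(n\phi_0)^3\lesssim n^3J^3+|X|^4\big(n^2J^2+n^{3/2}J^{5/2}\big).$$
Whichever term dominates, \eqref{lev} yields
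$$I^3\lesssim M^3J^3+|X|^4M^2J^2+|X|^4M^{3/2}J^{5/2}.$$
Since $M,J\le|X|^2$, the first term is at most the last. Divide by $J^3$.
\end{proof}

\section{Collisions along parallel lines}

\subsection{A lower bound for the sumset}
Let $V_\lambda\subseteq A\cap\lambda^{-1}A$. For a line $\ell$ of slope $\lambda$, let $U_\ell$ be the set of abscissae of $\ell\cap(A\times A)$. Adding or subtracting a vector $(v,\lambda v)$, $v\in V_\lambda$, moves a point along $\ell$. So $\ell$ contains at least $|U_\ell\pm V_\lambda|$ points of $(A\pm A)\times(A\pm A)$. A \emph{collision} is a coincidence $u+v=\tilde u+\tilde v$ on one line. The next theorem accounts for collisions on all the lines at once.

\begin{theorem}\label{coll}
Let $S$ be $A+A$ or $A-A$, and let $\Lambda\subset F_*$ have $n$ elements. For $\lambda\in\Lambda$ let $V_\lambda\subseteq A\cap\lambda^{-1}A$, with $|V_\lambda|\ge\tau\ge\max(2,8|S|^2/p)$. Put
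$$\cC=\sum_{\lambda\in\Lambda}\sum_{d}r_{A-A}(d)\,r_{A-A}(\lambda d)\,r_{V_\lambda-V_\lambda}(d)^3.$$
Then $|S|^4\,\cC\gtrsim n^2N^4\tau^6$.
\end{theorem}

\begin{proof}
Let $\ell$ range over the lines that meet $A\times A$ and have slope $\lambda\in\Lambda$. Put $\cC_\ell=\sum_{u,\tilde u\in U_\ell}r_{V_\lambda-V_\lambda}(u-\tilde u)^3$. Exactly $r_{A-A}(d)r_{A-A}(\lambda d)$ pairs of points of $A\times A$ differ by $(d,\lambda d)$, so $\sum_\ell\cC_\ell=\cC$. Also $\sum_\ell|U_\ell|=nN^2$.

By H\"older's inequality, $\E^+(U_\ell,V_\lambda)\le|U_\ell|^{4/3}\cC_\ell^{1/3}$. So \eqref{cs} gives
$$|\ell\cap(S\times S)|^3\ge|U_\ell\pm V_\lambda|^3\ge\tau^6|U_\ell|^2/\cC_\ell.$$
Each $\ell$ contains at least $\tau$ points of $S\times S$. By Lemma \ref{rich} and Cauchy--Schwarz,
$$|S|^4\gtrsim\tau^6\sum_\ell\frac{|U_\ell|^2}{\cC_\ell}\ge\frac{\tau^6(nN^2)^2}{\cC}.\qedhere$$
\end{proof}

\subsection{Collisions between dilates}
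For $A(A+A)$ we also need to count collisions between different dilates of the configuration. For $Y\subseteq A$ and $u,t\in F_*$, define
$$\psi_u(t)=\big|\{(b,v,\tilde b,\tilde v)\in Y^4:\ b+v=u(\tilde b+\tilde v),\ v=tu\tilde v\}\big|.$$

\begin{lemma}\label{psi}
One has $\|\psi_u\|_2\lesssim N\,\E_3^+(Y,uY)^{1/3}$.
\end{lemma}

\begin{proof}
The number $\psi_u(t)$ is the sum of $r_{Y-uY}((1-t)u\tilde v)$ over those $\tilde v\in Y$ with $tu\tilde v\in Y$. Fix a nonempty dyadic level set $D=\{d:r_{Y-uY}(d)\sim\Delta\}$. Let $\alpha(t)$ count those $\tilde v$ for which, in addition, $(1-t)u\tilde v\in D$. Then
$$\sum_t\alpha(t)^2\le\big|\{(t,v_1,v_2)\in F_*\times Y^2:\ tuv_1\in Y,\ (1-t)uv_2\in D\}\big|.$$
The point $(tuv_1,(1-t)uv_2)\in Y\times D$ lies on the line $y=uv_2-(v_2/v_1)x$, and this incidence determines $(t,v_1,v_2)$. There are at most $N^2\le p$ lines, and $|D|\le N^2$. So Theorem \ref{ST} bounds the count by $O(N^2|D|^{2/3})$. Hence $\Delta\|\alpha\|_2\ll N(\Delta^3|D|)^{1/3}$. Sum over the $O(\log N)$ levels.
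\end{proof}

\section{Proofs of the Main Results}

\subsection{Sum-product results}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $S$ be $A+A$ or $A-A$. Let $KN$ be the larger of $|S|$ and the size of the chosen set $AA$ or $A/A$. We must show that $K\gtrsim N^{132/431}$, and we may assume $K\le N^{0.31}$.

\medskip\noindent\emph{Step 1: the fibres.}
Apply Lemma \ref{fib}(c) in the additive group to each subset of $A$ with at least $N/2$ elements. Lemma \ref{dec} then gives $Y\subseteq A$ with $|Y|\ge N/2$ and $\sigma^\times(Y)^3\lesssim NK^{19/11}$.

Now apply Lemma \ref{fib} to $Y$ in the multiplicative group. We obtain a set $\Lambda$ of $n$ slopes and sets $V_\lambda\subseteq A\cap\lambda^{-1}A$ with $|V_\lambda|\sim\tau$ and
\begin{equation}\label{nt}
n\tau\le N^2,\qquad n\tau^2\gtrsim N^3/K.
\end{equation}
Moreover, every $f\ge0$ supported on some $V_\lambda$ satisfies
\begin{equation}\label{M}
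\E^\times(f)\ge\|f\|_1^4/M,\qquad\text{where }M\lesssim K^{167/33}N^{-8/3}n^{2/3}\tau^2.
\end{equation}

\medskip\noindent\emph{Step 2: collisions.}
By \eqref{nt}, $\tau\gtrsim N/K\ge N^{0.69}$, while $|S|^2/p\le K^2\le N^{0.62}$. So Theorem \ref{coll} applies, and $\cC\gtrsim n^2\tau^6/K^4$.

The terms with $d=0$ contribute $O(nN^2\tau^3)$ to $\cC$. If they make up half of $\cC$, then $n\tau^3\lesssim K^4N^2$. But $n\tau^3\gtrsim N^4/K^2$ by \eqref{nt}, so $K\gtrsim N^{1/3}$ and we are done.

Otherwise, dyadic pigeonholing gives a set $\mathcal H$ of pairs $(\lambda,d)\in\Lambda\times F_*$ on which
$$r_{A-A}(d)\sim\Delta_1,\qquad r_{A-A}(\lambda d)\sim\Delta_2,\qquad r_{V_\lambda-V_\lambda}(d)\sim\Delta,$$
and such that, writing $|\mathcal H|=nH$,
\begin{equation}\label{c0}
nH\Delta_1\Delta_2\Delta^3\gtrsim n^2\tau^6/K^4.
\end{equation}

\medskip\noindent\emph{Step 3: three upper bounds.}
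First, $nH\Delta_1\Delta_2$ is at most the number of ordered pairs of distinct points of $A\times A$ that span a slope in $\Lambda$. By Cauchy--Schwarz and Lemma \ref{rich},
\begin{equation}\label{c1}
nH\Delta_1\Delta_2\le\Big(\sum_\ell|U_\ell|\Big)^{1/2}\Big(\sum_{|U_\ell|\ge2}|U_\ell|^3\Big)^{1/2}\lesssim n^{1/2}N^3.
\end{equation}

Second, some $\lambda$ occurs in at least $H$ pairs of $\mathcal H$. Put $H'=\min(H,\tau)$. Apply Lemma \ref{pop} with $X=V_\lambda$ and with $B_1=B_2$ consisting of $\lceil H'\rceil$ of the corresponding differences $d$. Its hypothesis holds by \eqref{M}. This gives
\begin{equation}\label{c2}
\Delta^6\lesssim\tau^4\big(M^{3/2}/H'+M^2/H'^2\big).
\end{equation}

Third, suppose $H<\tau$, so that $nH\le N^2$. The map $(\lambda,d)\mapsto(d,\lambda d)$ sends $\mathcal H$ injectively into $D_1\times D_2$, where $D_i=\{d:r_{A-A}(d)\sim\Delta_i\}$. So we can choose $B_i\subseteq D_i$ with $nH/2\le|B_1||B_2|\le nH$. By \eqref{cs}, Lemma \ref{pop} applies to $X=A$ with $KN$ in place of $M$. Hence
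\begin{equation}\label{c3}
(\Delta_1\Delta_2)^3\lesssim N^4\big((KN)^{3/2}(nH)^{-1/2}+(KN)^2(nH)^{-1}\big)\qquad\text{if }H<\tau.
\end{equation}

\medskip\noindent\emph{Step 4: exponents.}
Write
$$K=N^k,\quad n=N^l,\quad\tau=N^t,\quad H=N^\eta,\quad\Delta_1\Delta_2=N^{2-\rho},\quad\Delta=N^{t-\nu}.$$
The inequalities below hold up to an additive $O(\log\log N/\log N)$, which we suppress. This is legitimate because we only take linear combinations with absolute coefficients.

By \eqref{nt}, the numbers $g=2-l-t$ and $e=l+2t-3+k$ are nonnegative. In terms of them,
$$t=1-k+e+g,\qquad l=1+k-e-2g.$$
We have $\nu\ge0$, and $g\le k$ because $t\le1$. By \eqref{M} we may take $M=N^\beta$, with
$$\beta=\tfrac{41}{11}k+\tfrac43e+\tfrac23g.$$
Put $\xi=\eta-\rho-3\nu$ and $\eta'=\min(\eta,t)$. Then \eqref{c0}--\eqref{c3} become
\begin{align}
\xi&\ge2-6k+2e+g,\label{L0}\\
\eta-\rho&\le1-l/2,\label{L1}\\
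3\nu&\ge\min\big(t+\tfrac12\eta'-\tfrac34\beta,\ t+\eta'-\beta\big),\label{L2}\\
\rho&\ge\min\big(\tfrac16(l+\eta+1-3k),\ \tfrac13(l+\eta-2k)\big)\quad\text{if }\eta<t.\label{L3}
\end{align}
In each of the following cases we bound $\xi$ from above and compare with \eqref{L0}.

\smallskip
\emph{Case 1: $\eta\ge t$.} By \eqref{L2} and $\nu\ge0$, we have $3\nu\ge\frac34(2t-\beta)$. With \eqref{L1},
$$\xi\le1-\tfrac12l-\tfrac32t+\tfrac34\beta=\tfrac{167}{44}k-1.$$
Hence $k\ge132/431$.

\smallskip
\emph{Case 2: $\eta<t$ and $l+\eta\le1+k$.} The minimum in \eqref{L3} is the second expression. So
$$\xi\le\tfrac23\eta-\tfrac13(l-2k)\le\tfrac23+\tfrac43k-l=e+2g-\tfrac13(1-k).$$
As $g\le k$, this gives $k\ge7/22$.

\smallskip
\emph{Case 3: $\eta<t$ and $l+\eta>1+k$.} The minimum in \eqref{L3} is the first expression. So
$$\xi\le\tfrac56\eta-3\nu-\tfrac13(1-k)+\tfrac16e+\tfrac13g.$$
If the minimum in \eqref{L2} is the first expression, then $\frac56\eta-3\nu\le\frac13\eta-t+\frac34\beta\le\frac34\beta-\frac23t$. Therefore
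$$\xi\le\tfrac{167}{44}k-1+\tfrac12e+\tfrac16g,$$
and $k\ge132/431$. If it is the second expression, then $3\nu\ge\frac56(t+\eta-\beta)$, because $\nu\ge0$. Thus $\frac56\eta-3\nu\le\frac56(\beta-t)$, and
$$\xi\le\tfrac{47}{11}k-\tfrac76+\tfrac49e+\tfrac1{18}g.$$
This gives $k\ge209/678$.

\smallskip
Both $7/22$ and $209/678$ exceed $132/431$, so the proof is complete.
\end{proof}

\subsection{The image sets $A(A\pm A)$}
Both parts of Theorem \ref{T2} start from the fact that $A$ has large multiplicative energy when $A(A\pm A)$ is small. This is due to Murphy, Roche-Newton and Shkredov \cite{MRS1}. We need it in the following form.

\begin{lemma}\label{en}
Let $Q=A(A\pm A)$, with $|Q|\le N^{8/5}$. Let $X\subseteq A$ with $|X|\ge N/2$. Then there are a set $\Lambda$ of $n$ slopes, on which $r_{X/X}\sim\tau$, and a set $\cL$ of $L$ lines with slopes in $\Lambda$, each with $|\ell\cap(X\times X)|\sim\mu$, such that
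\begin{equation}\label{en1}
\tau L\mu^2\gtrsim N^6/|Q|,\qquad L\mu^3\ll N^4,
\end{equation}
\begin{equation}\label{en2}
n\tau^2\gtrsim N^6/|Q|^2,\qquad\tau\gtrsim N^4/|Q|^2.
\end{equation}
\end{lemma}

\begin{proof}
The equation $a(b\pm c)=a'(b'\pm c')$ has $\gg N^6/|Q|$ solutions in $X$. With $\lambda=a'/a$, it reads $b-\lambda b'=\mp(c-\lambda c')$. So by Cauchy--Schwarz,
$$N^6/|Q|\ll\sum_\lambda r_{X/X}(\lambda)\sum_{\ell\text{ of slope }\lambda}|\ell\cap(X\times X)|^2.$$
Lines with a single point contribute at most $N^4$, which is negligible. Dyadic pigeonholing and Lemma \ref{rich} now give \eqref{en1}. Since $L\mu\le nN^2$, we have $(L\mu^2)^2\ll nN^6$. Together with \eqref{en1} and $n\tau\le N^2$, this gives \eqref{en2}.
\end{proof}

\subsubsection{Proof of Theorem \ref{T2}(a)}
We use the set of ratios of differences, an idea taken from Shkredov \cite{Shk}; see also \cite{MRSS}.

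\begin{proof}
Let $Q=A(A-A)$ and assume $|Q|\le N^{8/5}$. Take $\Lambda,n,\tau$ from Lemma \ref{en} with $X=A$. Let
$$R=\{(a-b)/(a-c):\ a,b,c\in A\text{ distinct}\}.$$
Two triples with the same ratio form a collinear triple of $A\times A$ on a slanted line. By Lemma \ref{rich} there are $\lesssim N^4$ of these, so $|R|\gtrsim N^2$ by Cauchy--Schwarz.

For each element of $R$, fix one triple $(a,b,c)$ representing it. For each $\lambda\in\Lambda$ and $z\in A\cap\lambda^{-1}A$, put
$$q_1=z(a-b),\qquad q_2=z(a-c),\qquad q_3=\lambda z(c-b).$$
These are elements of $Q$, and the point $(q_1,q_3)$ lies on the line $y=\lambda(x-q_2)$. This incidence determines $\lambda$, the ratio $q_1/q_2\in R$, and hence $z$. By Theorem \ref{ST},
$$N^2n\tau\lesssim|Q|^2n^{2/3}+|Q|n+|Q|^3n/p.$$

If the first term dominates, then \eqref{en2} gives $|Q|^6\gtrsim N^6n\tau^3\gtrsim N^{16}/|Q|^4$. If the second dominates, then $|Q|\gtrsim N^2$. If the third dominates, then $|Q|^3\gtrsim N^4\tau\gtrsim N^8/|Q|^2$. In each case $|Q|\gtrsim N^{8/5}$.
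\end{proof}

\subsubsection{Proof of Theorem \ref{T2}(b)}
Here we build rich lines as in Section 4, and then dilate the two coordinates independently by elements of $A$.

\begin{proof}
Let $Q=A(A+A)$ and assume $|Q|\le N^{11/7}$. Among the subsets of $A$ with at least $N/2$ elements, let $Z$ have the least multiplicative energy, and call this energy $E_0$. By \eqref{en2},
\begin{equation}\label{E0}
E_0\gtrsim N^6/|Q|^2.
\end{equation}
Every $X\subseteq A$ with $|X|\ge N/2$ satisfies $E_0^2\le N^2\E_3^\times(X)\lesssim N^4\sigma^\times(X)^3$, by Cauchy--Schwarz and \eqref{ctl}. So Lemma \ref{dec} and \eqref{ctl} give $Y\subseteq A$ with $|Y|\ge N/2$ and
$$\E_3^+(Y)\lesssim N^9/E_0^2.$$
Apply Lemma \ref{en} to $Y$. Put $V_\lambda=Y\cap\lambda^{-1}Y$, and let $U_\ell$ now denote the set of abscissae of $\ell\cap(Y\times Y)$.

\medskip\noindent\emph{Rich lines.}
Let $\ell\in\cL$ have slope $\lambda$. Consider a collision $b+v=\tilde b+\tilde v$, with $b,\tilde b\in U_\ell$ and $v,\tilde v\in V_\lambda$. It is counted by $\psi_1(t)$ for $t=v/\tilde v$. So is the corresponding relation between the ordinates, with the same $t$. These two quadruples determine $\ell$. By Lemma \ref{psi},
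$$\sum_{\ell\in\cL}\E^+(U_\ell,V_\lambda)\le\|\psi_1\|_2^2\lesssim N^8E_0^{-4/3}.$$
By \eqref{cs}, there is $\cL'\subseteq\cL$ with $|\cL'|\ge L/2$, each line of which contains at least $w$ points of $(Y+Y)\times(Y+Y)$, where
\begin{equation}\label{w}
w\gtrsim\frac{L\mu^2\tau^2E_0^{4/3}}{N^8}\gtrsim\frac{\tau E_0^{4/3}}{N^2|Q|}\gtrsim N^{10}|Q|^{-17/3}.
\end{equation}
Here we used \eqref{en1}, \eqref{en2} and \eqref{E0}. In particular $w\ge2$. If $w<8|Q|^2/p$, then \eqref{w} gives $|Q|\gtrsim(pN^{10})^{3/23}$ and we are done. So assume $w\ge8|Q|^2/p$.

\medskip\noindent\emph{Dilating.}
Choose $z,z'\in Z$, a line $\ell\in\cL'$ of slope $\lambda$, a point $(b,b')\in\ell\cap(Y\times Y)$, and $v\in V_\lambda$. Put $v'=\lambda v$. There are $\gg N^2L\mu\tau$ choices, and each is determined by $(z,b,v,z',b',v')$.

To each choice associate the incident pair formed by the point
$$(z(b+v),\,z'(b'+v'))\in Q\times Q$$
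and the line $\{(zx,z'y):(x,y)\in\ell\}$. This line has slope $z'v'/(zv)$ and contains at least $w$ points of $Q\times Q$. Let $\Phi$ be the number of distinct pairs that arise. By Lemma \ref{rich},
\begin{equation}\label{flag}
w^2\Phi\lesssim|Q|^4.
\end{equation}

If two choices give the same pair, then for some $t\in F_*$
$$z(b+v)=\tilde z(\tilde b+\tilde v),\qquad zv=t\tilde z\tilde v,$$
and the primed variables satisfy the same two equations with the same $t$. So the number of such coincidences is at most $\|\Psi\|_2^2$, where $\Psi=\sum_ur_{Z/Z}(u)\psi_u$.

The quantity $\E_3^+(Y,uY)$ is the sum of $|\ell\cap(Y\times Y)|^3$ over the lines of slope $u$. By Lemma \ref{rich}, its sum over $u\in Z/Z$ is $\lesssim N^4$. Also $\|r_{Z/Z}\|_{3/2}\le N^{2/3}E_0^{1/3}$, by Cauchy--Schwarz. So Lemma \ref{psi} and H\"older's inequality give
$$\|\Psi\|_2\lesssim N\sum_ur_{Z/Z}(u)\,\E_3^+(Y,uY)^{1/3}\lesssim N^3E_0^{1/3}.$$
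By \eqref{en1}, $L\mu\tau=(\tau L\mu^2)^2/(\tau L\mu^3)\gtrsim N^8/(\tau|Q|^2)$. Hence, by Cauchy--Schwarz,
$$\Phi\gg\frac{(N^2L\mu\tau)^2}{\|\Psi\|_2^2}\gtrsim\frac{N^{14}}{\tau^2|Q|^4E_0^{2/3}}.$$
Substitute this and the middle bound of \eqref{w} into \eqref{flag}. The powers of $\tau$ cancel, leaving $|Q|^{10}\gtrsim N^{10}E_0^2$. By \eqref{E0}, $|Q|^{14}\gtrsim N^{22}$, as required.
\end{proof}

\end{document}
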